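\documentclass[reqno,10pt]{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{geometry}

\newcommand{\dd}{\operatorname{dd}}
\newcommand{\Sym}{\operatorname{Sym}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\bk}{\mathbf{k}}
\newcommand{\bl}{\mathbf{l}}
\newcommand{\bz}{\mathbf{z}}
\newcommand{\mL}{\mathsf{L}}
\newcommand{\mR}{\mathsf{R}}
\newcommand{\mO}{\mathsf{O}}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}

\begin{document}

\title{A Short Proof of Reciprocity for Monotone Triangles}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Fischer and Riegler showed that the polynomial $\alpha(n;k_1,\ldots,k_n)$,
which counts Monotone Triangles, gives a signed count of Decreasing Monotone
Triangles when its arguments decrease weakly. They also expressed the refined
Alternating Sign Matrix numbers as such evaluations and deduced that
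$\alpha(2n;n,n,\ldots,1,1)=\alpha(n;1,2,\ldots,n)$. We give short proofs of
both theorems. For the first, we observe that the coefficient of a row in the
recursion for $\alpha$ is a product of one factor per integer. The defining
conditions of Decreasing Monotone Triangles and their sign can be read off from
these factors. For the second, we locate all zeros of a polynomial in one
variable.
\end{abstract}

\maketitle

\section{Introduction}

A \emph{Monotone Triangle} with $n$ rows is an integer array
$(a_{i,j})_{1\le j\le i\le n}$ whose rows increase strictly and which satisfies
$a_{i+1,j}\le a_{i,j}\le a_{i+1,j+1}$. By \cite{Fis06}, the number of those
with bottom row $k_1<\cdots<k_n$ is the value of a polynomial
$\alpha(n;k_1,\ldots,k_n)$ of degree $n-1$ in each variable. We abbreviate it to
$\alpha(\bk)$.

Fischer and Riegler \cite{FR} call an integer array
$(a_{i,j})_{1\le j\le i\le n}$ a \emph{Decreasing Monotone Triangle} (DMT) if
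\begin{enumerate}
\item $a_{i+1,j}\ge a_{i,j}\ge a_{i+1,j+1}$ for $1\le j\le i<n$,
\item no integer occurs three or more times in a row, and
\item no integer occurs exactly once in each of two consecutive rows.
\end{enumerate}
We write $\mathcal{W}_n(\bk)$ for the set of DMTs with bottom row $\bk$. Two
equal entries of a row form a \emph{pair}. The statistic $\dd(A)$ counts the
\emph{duplicate-descendants} of $A$, which are the pairs that lie in the bottom
row or occur again in the next row down. For instance, $\mathcal{W}_4(2,2,1,1)$
consists of
\[
\begin{array}{ccccccc}
&&&2\\ &&2&&2\\ &2&&2&&1\\ 2&&2&&1&&1
\end{array}
\qquad\text{and}\qquad
\begin{array}{ccccccc}
&&&1\\ &&1&&1\\ &2&&1&&1\\ 2&&2&&1&&1
\end{array}
\]
and both triangles have four duplicate-descendants. In Section~\ref{secDMT} we
prove the reciprocity theorem of \cite{FR}.

\begin{theorem}\label{thm1}
For $n\ge1$ and integers $k_1\ge k_2\ge\cdots\ge k_n$,
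\[
\alpha(n;k_1,\ldots,k_n)=(-1)^{\binom n2}
\sum_{A\in\mathcal{W}_n(k_1,\ldots,k_n)}(-1)^{\dd(A)}.
\]
\end{theorem}

The original proof has three parts: a lemma on three equal arguments, a case
analysis of a recursively defined summation operator, and a lemma that converts
one sign statistic into another. Jochemko and Sanyal \cite{JS} gave a geometric
proof, based on Ehrhart--Macdonald reciprocity and on a subcomplex of the
boundary of the Gelfand--Tsetlin polytope. Riegler \cite{Rie} extended the
theorem to arbitrary bottom rows, and his second proof is the shortest earlier
one known to us. It starts from an inclusion--exclusion formula of \cite{Fis12},
applies a sign-reversing involution to decorated triangles and identifies the
surviving triangles. To reach the sign in Theorem~\ref{thm1} it still needs
\cite[Lemma~3]{FR}.

As in \cite{FR,Rie}, we continue the recursion for $\alpha$ polynomially. Our
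decomposition into types is the face decomposition of a box, and thus a one-row
version of the viewpoint of \cite{JS}. The simplification comes from factoring
the resulting coefficients by the \emph{values} of the entries. A single table
then gives conditions (2) and (3) together with the sign. No
inclusion--exclusion, involution or intermediate statistic is needed, and three
equal arguments require no separate treatment.

An \emph{Alternating Sign Matrix} (ASM) is a square matrix over $\{0,1,-1\}$ in
which the non-zero entries of every row and every column alternate and have sum
$1$. By the standard bijection with Monotone Triangles, there are
$A_n=\alpha(n;1,2,\ldots,n)$ ASMs of size $n$. Let $A_{n,i}$ count those whose
first row has its $1$ in column $i$, so that $A_{n,i}=0$ for $i>n$. In
Section~\ref{secASM} we prove the second theorem of \cite{FR}.

\begin{theorem}\label{thm2}
For $n\ge1$ and $1\le i\le 2n-1$,
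\begin{equation}\label{eqRefined}
\alpha(2n-1;n-1+i,n-1,n-1,\ldots,1,1)=(-1)^{n-1}A_{n,i}.
\end{equation}
Moreover,
\begin{equation}\label{eqTotal}
\alpha(2n;n,n,n-1,n-1,\ldots,1,1)=\alpha(n;1,2,\ldots,n).
\end{equation}
\end{theorem}

The only earlier proof we know is that of \cite{FR}. It derives a linear system
with the help of a class of ASM-like matrices, proves uniqueness of the solution
through a determinant that counts descending plane partitions, and verifies the
solution by binomial summations. We replace these steps by one vanishing lemma.
Beyond the facts recalled above, we quote only the Refined ASM Theorem, which is
an input of \cite{FR} as well.

\section{Decreasing Monotone Triangles, row by row}\label{secDMT}

Let $n\ge2$ and $k_1<\cdots<k_n$. In a row $\bl=(l_1,\ldots,l_{n-1})$ with
$k_j\le l_j\le k_{j+1}$ for all $j$, give $l_j$ the letter $\mL$ if $l_j=k_j$,
the letter $\mR$ if $l_j=k_{j+1}$, and the letter $\mO$ otherwise. Then $\bl$
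increases strictly if and only if no $\mR$ is immediately followed by an $\mL$.
We call a word in $\{\mL,\mR,\mO\}^{n-1}$ with this property a \emph{type}.

To pass to arbitrary $\bk\in\Z^n$, we use the usual convention for reversed
ranges,
\begin{equation}\label{eqConv}
\sum_{a<x<b}p(x):=-\sum_{x=b}^{a}p(x)\qquad\text{if }a\ge b.
\end{equation}
If $q(x+1)-q(x)=p(x)$, then $\sum_{a<x<b}p(x)=q(b)-q(a+1)$ for all integers
$a,b$. In particular, the sum is a polynomial in $a$ and $b$ whenever $p$ is a
polynomial.

A type acts on a function $P(\bl)$ as follows. For each $j$, we substitute
$l_j=k_j$, substitute $l_j=k_{j+1}$, or sum over $k_j<l_j<k_{j+1}$, according as
the $j$-th letter is $\mL$, $\mR$ or $\mO$. Let $S_{\bk}P(\bl)$ be the sum of
the results over all types. Then
\begin{equation}\label{eqRec}
\alpha(\bk)=S_{\bk}\,\alpha(\bl)\qquad\text{for all }\bk\in\Z^n.
\end{equation}
Indeed, for strictly increasing $\bk$ this sorts the Monotone Triangles by their
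penultimate row, and both sides are polynomials in $\bk$.

Now let $\bk$ be weakly decreasing. We say that $\bl$ \emph{interlaces} $\bk$ if
$k_j\ge l_j\ge k_{j+1}$ for all $j$. Denote by $\lambda_x$ and $\mu_x$ the
multiplicities of the integer $x$ in $\bl$ and in $\bk$, respectively.
Interlacing implies $|\lambda_x-\mu_x|\le1$.

\begin{lemma}\label{lemRow}
For $n\ge2$ and weakly decreasing $\bk\in\Z^n$ we have
$\alpha(\bk)=\sum_{\bl}c(\bk,\bl)\,\alpha(\bl)$, summed over the rows $\bl$ that
interlace $\bk$. Whenever all $\lambda_x\le2$, the coefficient is
\[
c(\bk,\bl)=(-1)^{n-1}\prod_{x\in\Z}\varepsilon(\lambda_x,\mu_x),
\]
where $\varepsilon$ is given by
\[
\begin{array}{c|cccccccc}
(\lambda,\mu)&(0,0)&(0,1)&(1,0)&(1,1)&(1,2)&(2,1)&(2,2)&(2,3)\\ \hline
\varepsilon(\lambda,\mu)&1&1&1&0&-1&-1&-1&0
\end{array}
\]
\end{lemma}

\begin{proof}
By \eqref{eqConv}, a letter $\mO$ now stands for minus the sum over
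$k_j\ge l_j\ge k_{j+1}$. So only interlacing rows occur in \eqref{eqRec}, and
$c(\bk,\bl)$ is the sum of $(-1)^{\#\mO}$ over the types that \emph{fit} $\bl$.
Here $\mO$ always fits in position $j$, while $\mL$ fits if $l_j=k_j$ and $\mR$
fits if $l_j=k_{j+1}$. After extracting $(-1)^{n-1}$, the letter $\mO$ has weight
$1$, and $\mL$ and $\mR$ have weight $-1$.

The forbidden combination $\mR\mL$ could fit in positions $j,j+1$ only if
$l_j=k_{j+1}=l_{j+1}$. Letters of entries with different values are therefore
chosen independently, and the sum is a product of one factor for each value $x$
in $\bl$.

If $x$ occurs only as $l_j$, then its copies in $\bk$ are among $k_j,k_{j+1}$,
and the factor is $1-\mu_x$.

If $x$ occurs only as $l_j$ and $l_{j+1}$, then $k_{j+1}=x$, and its other copies
in $\bk$ are among $k_j,k_{j+2}$. The weights of the letters that fit $l_j$ add
up to $-1$ if $k_j=x$ and to $0$ otherwise. The same holds for $l_{j+1}$ and
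$k_{j+2}$. The product of these two sums is $1$ if $\mu_x=3$ and $0$ otherwise.
Subtracting the weight $1$ of $\mR\mL$ gives the last three columns of the table.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm1}]
We use induction on $n$, the case $n=1$ being clear. Insert the induction
hypothesis into Lemma~\ref{lemRow}. Rows $\bl$ with some $\lambda_x\ge3$ drop
out, because $\mathcal{W}_{n-1}(\bl)$ is empty for them. Since
$\binom{n-1}2+n-1=\binom n2$, we obtain
\[
\alpha(\bk)=(-1)^{\binom n2}\sum_{\bl}\ \sum_{A'\in\mathcal{W}_{n-1}(\bl)}
(-1)^{\dd(A')}\prod_x\varepsilon(\lambda_x,\mu_x).
\]
Let $A$ be the array obtained by placing $\bk$ below $A'$. It fails to be a DMT
exactly when some $(\lambda_x,\mu_x)$ equals $(1,1)$ or $(2,3)$, that is, exactly
when the product is zero.

Suppose that $A$ is a DMT. In passing from $A'$ to $A$, every pair of $\bk$
becomes a duplicate-descendant, and a pair of $\bl$ ceases to be one unless it is
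repeated in $\bk$. So the value $x$ changes $\dd$ by $+1$ in the cases $(1,2)$
and $(2,2)$, by $-1$ in the case $(2,1)$, and not at all otherwise. These three
cases are the ones with $\varepsilon=-1$. Hence the summand equals
$(-1)^{\dd(A)}$.
\end{proof}

\section{The connection with Alternating Sign Matrices}\label{secASM}

The Refined ASM Theorem of Zeilberger \cite{Zei} states that
\begin{equation}\label{eqZeil}
A_{n,i}=\gamma_n\binom{n+i-2}{n-1}\binom{2n-i-1}{n-1},\qquad
\gamma_n=(n-1)!\prod_{j=0}^{n-2}\frac{(3j+1)!}{(n+j)!},
\end{equation}
for $1\le i\le n$. The formula also holds for $n<i\le2n-1$, where both sides are
zero. Its right-hand side is a polynomial in $i$ of degree $2n-2$ with the zeros
\begin{equation}\label{eqZeros}
i=2-n,\ldots,0\qquad\text{and}\qquad i=n+1,\ldots,2n-1.
\end{equation}
We show that the left-hand side of \eqref{eqRefined} has the same zeros.
Lemma~\ref{lemSym} writes $\alpha$ as a value of a symmetric polynomial.
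Lemma~\ref{lemZero} then provides the first group of zeros, and
Lemma~\ref{lemRot} carries it to the second. Lemmas~\ref{lemSym}
and~\ref{lemRot} are due to Fischer, and we include short proofs. We also use
that $\alpha$ is unchanged when the same integer is added to all arguments. This
is clear for strictly increasing rows, and so holds for the polynomial.

Put $w(x,y)=1-x+xy$, and for $\bz=(z_1,\ldots,z_n)$ let
\[
W=\prod_{i<j}w(z_i,z_j),\qquad V=\prod_{i<j}(z_j-z_i),\qquad
F_{\bk}(\bz)=\Sym\Bigl(\bz^{\bk}\,\frac WV\Bigr).
\]
Here $\bz^{\bk}=z_1^{k_1}\cdots z_n^{k_n}$, and $\Sym$ sums over all permutations
of the variables. Antisymmetric Laurent polynomials are divisible by $V$, so
$F_{\bk}$ is a symmetric Laurent polynomial. The next lemma is the operator
formula of \cite{Fis06} in symmetrizer form; see \cite{FSA} for weighted
versions.

\begin{lemma}\label{lemSym}
For all $\bk\in\Z^n$ we have $\alpha(\bk)=F_{\bk}(1,\ldots,1)$.
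\end{lemma}

\begin{proof}
This is clear for $n=1$. By \eqref{eqRec} and induction, it suffices to prove
\begin{equation}\label{eqBranch}
S_{\bk}\,F_{\bl}(z_1,\ldots,z_{n-1})=F_{\bk}(z_1,\ldots,z_{n-1},1).
\end{equation}
The left-hand side is $\Sym\bigl((S_{\bk}\bz^{\bl})\,W/V\bigr)$, taken in $n-1$
variables. With $u(z)=1/(1-z)$ and $v(z)=z/(z-1)$, the geometric sum reads
\[
\sum_{a<l<b}z^l=(u(z)-1)\,z^a+(v(z)-1)\,z^b.
\]
Thus each $\mO$ splits into an $\mL$ of weight $u-1$ and an $\mR$ of weight
$v-1$. Collecting terms, $S_{\bk}\bz^{\bl}$ becomes a sum of products indexed by
all words in $\{\mL,\mR\}^{n-1}$. In position $j$, an $\mL$ contributes
$u(z_j)z_j^{k_j}$ and an $\mR$ contributes $v(z_j)z_j^{k_{j+1}}$. The exception
is an occurrence of $\mR\mL$ in positions $j,j+1$, where at least one of the two
letters must come from an $\mO$. It contributes
\[
\bigl(v(z_j)u(z_{j+1})-1\bigr)(z_jz_{j+1})^{k_{j+1}}
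=-\frac{w(z_{j+1},z_j)\,(z_jz_{j+1})^{k_{j+1}}}{(1-z_j)(1-z_{j+1})}.
\]
After multiplication by $W/V$, a term with this factor is antisymmetric in $z_j$
and $z_{j+1}$, so $\Sym$ annihilates it. Only the words $\mL^{p-1}\mR^{n-p}$ with
$1\le p\le n$ remain. Since $u(z)=w(z,1)/(1-z)$ and $v(z)=w(1,z)/(z-1)$, the
$p$-th of these words yields those terms on the right-hand side of
\eqref{eqBranch} in which the argument $1$ is permuted into position $p$.
\end{proof}

The following lemma is the key to Theorem~\ref{thm2}. Its proof shows that
$F_{\bk}$ satisfies a \emph{wheel condition} in the sense of \cite{FJMM} and has
too small a degree to be non-zero. Degree arguments of this kind are familiar
from the six-vertex model at a cube root of unity; see \cite{Str,FZJ,BCS}.

\begin{lemma}\label{lemZero}
Let $m\ge1$. Then $\alpha(2m+1;\bk)=0$ for every $\bk\in\{1,\ldots,m\}^{2m+1}$.
\end{lemma}

\begin{proof}
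Put $N=2m+1$, and translate $\bk$ into $\{0,\ldots,m-1\}^N$. In each variable,
$W$ and $V$ both have degree $N-1$. Hence $F=F_{\bk}$ is a symmetric polynomial
of degree at most $m-1$ in each variable. We show that $F=0$.

The map $\tau(x)=1-1/x$ has order three and satisfies $w(x,\tau x)=0$. Suppose
that the arguments of $F$ are distinct and include $x$, $\tau x$ and $\tau^2x$.
In any ordering of the arguments, the first of these three precedes its image
under $\tau$. So every summand of $F$ contains a vanishing factor $w$, and $F$
vanishes at such arguments.

Now consider
\[
g(x)=x^{m-1}F(x,\tau x,z_3,\ldots,z_N).
\]
This is a polynomial in $x$ of degree at most $2m-2$ over $\Q(z_3,\ldots,z_N)$.
By the previous paragraph, it has the $2m-1$ zeros $\tau z_3,\ldots,\tau z_N$.
Therefore $g=0$. This means that $F$, as a polynomial in $z_2$, vanishes at
$\tau z_1$. By symmetry, it vanishes at $\tau z_j$ for all $j\ne2$. These are
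$2m$ zeros, so $F=0$, and Lemma~\ref{lemSym} gives the claim.
\end{proof}

Next we recall \cite[Lemma~5]{Fis07}. As in that paper, the proof works modulo
symmetric polynomials that vanish at $(1,\ldots,1)$.

\begin{lemma}\label{lemRot}
For all $\bk\in\Z^n$ we have
$\alpha(n;k_1,\ldots,k_n)=(-1)^{n-1}\alpha(n;k_2,\ldots,k_n,k_1-n)$.
\end{lemma}

\begin{proof}
For a Laurent polynomial $p$, let $\langle p\rangle$ be the value of $\Sym(p/V)$
at $(1,\ldots,1)$. If $s$ is symmetric, then
$\langle sp\rangle=s(1,\ldots,1)\langle p\rangle$. So $\langle p\rangle$ depends
only on the class of $p$ modulo the ideal generated by the differences
$s-s(1,\ldots,1)$ with $s$ symmetric. Expanding in elementary symmetric
polynomials shows that $\prod_{j=1}^n(a+bz_j)\equiv(a+b)^n$ modulo this ideal,
for all Laurent polynomials $a,b$. For
\[
U=\prod_{j=2}^nw(z_1,z_j),\qquad U'=\prod_{j=2}^nw(z_j,z_1),\qquad D=w(z_1,z_1)
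\]
this gives $DU\equiv1$ and $DU'\equiv z_1^n$. Hence $U'\equiv DUU'\equiv z_1^nU$.
Replacing the factor $U$ of $W$ by $z_1^{-n}U'$, we get
\[
\alpha(\bk)=\langle\bz^{\bk}W\rangle
=\bigl\langle z_2^{k_2}\cdots z_n^{k_n}z_1^{k_1-n}\,W(z_2,\ldots,z_n,z_1)\bigr\rangle.
\]
A cyclic shift of the variables multiplies $V$ by $(-1)^{n-1}$, and the claim
follows from Lemma~\ref{lemSym}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm2}]
The polynomial
\[
f_n(x)=\alpha(2n-1;x,n-1,n-1,\ldots,1,1)
\]
has degree at most $2n-2$. By Lemma~\ref{lemZero}, it vanishes at
$x=1,\ldots,n-1$. Lemma~\ref{lemRot} gives
\[
f_n(x)=\alpha(2n-1;n-1,n-1,\ldots,1,1,x-2n+1),
\]
so by Lemma~\ref{lemZero} it also vanishes at $x=2n,\ldots,3n-2$. For $x=n-1+i$,
these are the $2n-2$ zeros \eqref{eqZeros}. Comparing with \eqref{eqZeil}, we
find a constant $c_n$ such that
\begin{equation}\label{eqProp}
f_n(n-1+i)=c_nA_{n,i},\qquad 1\le i\le2n-1.
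\end{equation}
Clearly $c_1=1$.

To determine $c_n$, we evaluate $B_n=\alpha(2n;n,n,\ldots,1,1)$ in two ways,
following the idea of \cite[Lemma~8]{FR}. Both use Lemma~\ref{lemRow}. By
Theorem~\ref{thm1}, a row $\bl$ that contributes there contains each integer at
most twice. Moreover, if the largest or the smallest entry of $\bk$ is not
repeated, it cannot occur in such a row, since it would occur exactly once and
$\varepsilon(1,1)=0$.

For $\bk=(n+1,n,n,\ldots,1,1)$, this leaves only $\bl=(n,n,\ldots,1,1)$, with
coefficient $(-1)^n$. Thus
\begin{equation}\label{eqFirst}
c_{n+1}A_{n+1,1}=f_{n+1}(n+1)=(-1)^nB_n.
\end{equation}
For $\bk=(2n+1,n,n,\ldots,2,2,1)$, only $l_1$ can exceed $n$. This leaves the
rows $\bl=(x,n,n,\ldots,2,2)$ with $n<x\le2n$, each with coefficient $(-1)^n$.
Translation gives $\alpha(\bl)=f_n(x-1)$, and Lemma~\ref{lemRot} gives
$B_n=-\alpha(\bk)$. Thus
\begin{equation}\label{eqSecond}
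B_n=(-1)^{n-1}\sum_{i=1}^nf_n(n-1+i)=(-1)^{n-1}c_nA_n.
\end{equation}
Deleting the first row and column of an ASM with a $1$ in the top left corner
shows that $A_{n+1,1}=A_n$. So \eqref{eqFirst} and \eqref{eqSecond} imply
$c_{n+1}=-c_n$, and hence $c_n=(-1)^{n-1}$. Now \eqref{eqProp} is
\eqref{eqRefined}, and \eqref{eqSecond} is \eqref{eqTotal}.
\end{proof}

\section{Remarks and further research}

Fischer and Riegler ask for a bijective proof of \eqref{eqTotal}. The argument
above does not provide one, but it suggests a smaller problem. The bottom rows in
Lemma~\ref{lemZero} need not be monotone, and $\alpha$ is then a signed count of
Riegler's Generalized Monotone Triangles \cite{Rie}. For $m=1$ the lemma is
explained by condition~(2). It would be interesting to have a sign-reversing
involution that explains it for every $m$.

\end{document}
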